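\documentclass{amsart}
\usepackage[mathscr]{euscript}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\norm}{{\mathscr N}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathscr M}
\newcommand{\cS}{\mathscr S}
\newcommand{\e}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title[Shimura correspondence for arbitrary orders]{Shimura correspondence for arbitrary quaternion orders and the central values of L-series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
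Pacetti and Tornar\'{\i}a attached to every definite quaternion order a Hecke linear map $\Theta$ into modular forms of weight $3/2$. We prove an exact Gross formula for $\Theta$, valid for every order, every newform and every discriminant. At highly ramified primes the local factor is a product of local densities of a ternary lattice and of its dual. For every order of odd discriminant we also determine the kernel of $\Theta$ on each cuspidal eigenspace, new or old.
\end{abstract}
\maketitle

\section*{Introduction}

For a newform $f$ of weight $2$ and prime level, Gross \cite{Gr} expressed $L(f,1)L(f,-d,1)$ through the ternary theta series of a maximal quaternion order. B\"ocherer and Schulze-Pillot \cite{BSP} treated odd squarefree level. Pacetti and Tornar\'{\i}a \cite{PT1} defined the theta map $\Theta$ for an arbitrary order $R$. For two genera of orders of discriminant $p^3$ and $f$ of level $p^2$, they conjectured a nonvanishing criterion and a Gross formula implying it, and they proved the formula in \cite{PT2}. The later explicit formulas of Cai, Shu and Tian \cite{CST} and of Sirolli and Tornar\'{\i}a \cite{ST}, and the local results of Hu and Nelson \cite{HN}, allow much more general levels. They use orders or test vectors chosen to suit the form or the quadratic field. Here $R$ is given in advance. It need not be Bass or Gorenstein, and its level need not be that of $f$, so multiplicity one fails in general.

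In the first section we use Waldspurger's period formula to write the height of the $f$-part of the special points as
\[
\ip{\e_d^f,\e_d^f}=\sqrt d\;\frac{L(f,1)L(f,-d,1)}{\ip{f,f}}\prod_p\beta_p(d),
\]
and to reduce the kernel of $\Theta$ to certain local spaces $W_p$. In the second section we compute $\beta_p(d)$ in terms of gamma factors, for all $R$, $f$, $d$ and $p$ (Theorem~\ref{thm:general}).

In the third section we suppose that $p^3$ divides the level of $f$ ($2^9$ if $p=2$). Then $\beta_p(d)$ is an elementary constant times $\alpha_p(d)\alpha_p^*(d)$. Here $\alpha_p$ is Siegel's local density, and $\alpha_p^*$ is a density on the dual lattice determined by root numbers. The dimension of $W_p$ is read off from the quotient $\alpha_p/\alpha_p^*$ (Theorem~\ref{thm:wild}). In the fourth section we find $W_p$ at all the other odd primes (Theorem~\ref{thm:tame}).

In the fifth section we deduce the analogue of both conjectures of \cite{PT1} for every odd level and every primitive order of odd discriminant having that level (Theorem~\ref{thm:new}). The last section is an example. One case remains incomplete. If $R_2$ is not an Eichler order in $M_2(\Q_2)$ and $2^9$ does not divide the level of $f$, we obtain $\beta_2(d)$ but no formula for $\dim W_2$.

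\section{Orders in quaternion algebras and central values}

Let $B$ be a definite quaternion algebra over $\Q$, with reduced norm $\norm$ and bilinear form $(x,y)=\Tr(x\bar y)$. The group $G=B^\times/\Q^\times$ acts by conjugation on the trace zero space $V$, as $\mathrm{SO}(V)$. Let $R$ be any order, $D$ its reduced discriminant and $R^*$ its dual. Put $L=\{x-\bar x:x\in R\}$ and $\Omega=\gcd\norm(L)$. The determinant of $(\,,)$ on $L$ is $32D^2$.

Let $\M(R)$ be the complex vector space on the left ideal classes of $R$. For the height pairing they are orthogonal, and $[\mathfrak a]$ has height $w_{\mathfrak a}$, half the number of units of its right order. Let $a_d(\mathfrak a)$ be the number of vectors of norm $d$ in the lattice $L$ of that right order. As in \cite{PT1},
\[
\e_d=\sum_{[\mathfrak a]}\frac{a_d(\mathfrak a)}{w_{\mathfrak a}}[\mathfrak a],\qquad
\Theta(\bv)=\frac12\sum_{d\ge0}\ip{\bv,\e_d}\,q^{d/\Omega}.
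\]

Let $f$ be a normalized newform of weight $2$, level $N$ and trivial character. Put $\ip{f,f}=8\pi^2\iint_{X_0(N)}|f|^2dx\,dy$, and let $L(f,-d,s)$ be the primitive $L$-series of the twist by the character of $\Q(\sqrt{-d})$. Write $\e_d^f$ for the projection of $\e_d$ to the $f$-isotypical component $\M(R)^f$. We assume that $f$ has a Jacquet--Langlands transfer $\sigma=\otimes\sigma_v$ to $G$, since otherwise $\M(R)^f=0$. Then $\M(R)^f=\bigotimes_p\sigma_p^{R_p^\times}$, and each $\sigma_p$ is tempered.

\subsection{Local special points}
Fix a character $\psi$ of $\Q_p$ with kernel $\Z_p$. The local factors of $\sigma_p$ are always those of the corresponding representation of $\mathrm{GL}_2$, and $\eps(\sigma_p)$ is the root number. Put $\eps(B_p)=1$ if $B_p$ is split and $-1$ otherwise.

For $x\in V_p$ with $\norm x\ne0$, let $E=\Q_p[x]$, with quadratic character $\eta$, and let $T_x=E^\times/\Q_p^\times$. We identify $T_x$ with the norm one group by $z\mapsto z/\bar z$, and give it the quotient by $d\norm$ of the self-dual measure of $E$. By \cite{Wa,Tu,Sai}, the space of $T_x$-invariant functionals on $\sigma_p$ has dimension $1$ if
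\begin{equation}\label{eq:TS}
\eps(\sigma_p)\eps(\sigma_p\otimes\eta)\eta(-1)=\eps(B_p),
\end{equation}
and is zero otherwise. It is spanned by a functional $\ell_x$ with
\[
\int_{T_x}\ip{\sigma_p(t)\bv,\bv'}\,dt=\ell_x(\bv)\overline{\ell_x(\bv')}.
\]
On each sphere $X_d=\{x\in V_p:\norm x=d\}$ we choose these so that $\ell_{gxg^{-1}}=\ell_x\circ\sigma_p(g)^{-1}$.

Let $\mu_d$ be the quotient by $d\norm$ of the Haar measure of $V_p$ giving $L_p$ volume $1$. Then $\alpha_p(d)=\mu_d(L_p\cap X_d)$ is Siegel's local density. For $\phi\in C_c^\infty(X_d)$ define $\e(\phi)\in\sigma_p$ by
\[
\ip{\bv,\e(\phi)}=\int_{X_d}\overline{\phi(x)}\,\ell_x(\bv)\,d\mu_d(x).
\]
Put $\e_{d,p}=\e(1_{L_p\cap X_d})$, and let $W_p$ be the span of the $\e_{d,p}$ for $d\in\Q_p^\times$.

Let $\nu_p$ be the proportion of units in $R_p$. Let $A_p$ be $L_p(1,\mathrm{ad}\,\sigma)$, $\zeta_p(2)$ or $1$ according as $\ord_pN$ is $0$, $1$ or larger. Define
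\begin{equation}\label{eq:beta}
\beta_p(d)=\frac{|4D/N|_p}{|d|_p^{1/2}}\cdot\frac{1-p^{-1}}{\nu_p}\cdot\frac{A_p\,\|\e_{d,p}\|^2}{L_p(f,1)L_p(f,-d,1)}.
\end{equation}

\subsection{Reduction to local problems}

\begin{prop}\label{prop:global}
\begin{enumerate}
\item For every integer $d>0$,
\[
\ip{\e_d^f,\e_d^f}=\sqrt d\;\frac{L(f,1)L(f,-d,1)}{\ip{f,f}}\prod_p\beta_p(d).
\]
If $p\nmid DN$ and $-d$ is a fundamental discriminant at $p$, then $\beta_p(d)=1$.
\item If $L(f,1)=0$, then $\Theta(\M(R)^f)=0$. Otherwise the orthogonal complement of $\ker\Theta$ in $\M(R)^f$ is $\bigotimes_pW_p$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose first that $p\nmid DN$ and $-d$ is fundamental at $p$. Then $L_p\cap X_d$ is one $R_p^\times$-orbit, and $\alpha_p(d)=|2|_p^{-1}L_p(1,\eta)/\zeta_p(2)$. For $x$ in this orbit and the unit spherical vector $\bv$, the unramified computation (\cite{Wa}, \cite[\S3]{CST}) gives
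\[
|\ell_x(\bv)|^2=|d|_p^{1/2}\,\frac{\zeta_p(2)L_p(f,1)L_p(f,-d,1)}{L_p(1,\eta)^2A_p}.
\]
Hence $\beta_p(d)=1$.

Regard $\bv\in\M(R)^f$ as the function $\varphi(g)=\ip{\bv,[\widehat Rg^{-1}]}$ on $G(\Q)\backslash G(\mathbb A)$, and give this quotient volume $1$. Then $\ip{\bv,\bv}=\mathfrak m\|\varphi\|^2$ and $\ip{\bv,\e_d}=\mathfrak m\int a_d\varphi$, where
\[
\mathfrak m=\sum_{[\mathfrak a]}w_{\mathfrak a}^{-1}=\frac D{12}\prod_p\frac{(1-p^{-1})(1-p^{-2})}{\nu_p}
\]
by Eichler's mass formula. We may assume that there is $x\in V$ of norm $d$, since otherwise both sides vanish by the Hasse principle. Let $S$ be the set of primes dividing $2dDN$, and let $P(\varphi)$ be the mean of $\varphi$ on $T_x(\Q)\backslash T_x(\mathbb A)$. By unfolding, $\int a_d\varphi$ is $\int a_d$ times the mean of $P(\sigma(g)\varphi)$ over the $g\in T_x(\mathbb A)\backslash G(\mathbb A)$ with $g^{-1}xg\in\widehat L$. Siegel's formula gives
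\[
\int a_d=\frac{\pi\sqrt d}{D}\,\frac{L^S(1,\eta)}{\zeta^S(2)}\prod_{p\in S}\alpha_p(d).
\]
Suppose $\varphi=\otimes\varphi_p$, where for $p\notin S$ the unit vector $\varphi_p$ is fixed by the units of a maximal order containing $x$. Since $\vol T_x(\mathbb R)=2\pi$, Waldspurger's formula \cite[Proposition 7]{Wa} reads
\[
|P(\varphi)|^2=\frac\pi2\,\frac{\zeta^S(2)L^S(f,1)L^S(f,-d,1)}{L^S(1,\eta)^2L^S(1,\mathrm{ad}\,\sigma)}\prod_{p\in S}|\ell_x(\varphi_p)|^2 .
\]
Thus $\e_d^f$ is a multiple of $\bigotimes_{p\in S}\e_{d,p}$, and
\[
\ip{\e_d^f,\e_d^f}=\frac{\pi^3d\,\mathfrak m}{2D^2}\,\frac{L^S(f,1)L^S(f,-d,1)}{\zeta^S(2)L^S(1,\mathrm{ad}\,\sigma)}\prod_{p\in S}\|\e_{d,p}\|^2 .
\]
Now substitute $\zeta(2)=\pi^2/6$ and the Rankin--Selberg identity $\pi\ip{f,f}=NL^S(1,\mathrm{ad}\,\sigma)\prod_{p\in S}A_p$.

(2) The complement of the kernel is spanned by the $\e_d^f$. By (1) it lies in $\bigotimes W_p$, and it is zero if $L(f,1)=0$. Suppose $L(f,1)\neq0$, and for each $p\mid2DN$ take $t_p$ with $\e_{t_p,p}\ne0$. Consider the imaginary quadratic fields with completions $\Q_p[\sqrt{-t_p}]$ at these primes. For them \eqref{eq:TS} holds at every place, so the twists of $f$ have root number $+1$. By \cite[Theorem B]{FH}, one of these twists has nonzero central value. Write its field as $\Q(\sqrt{-d})$, with $d\in t_p(\Z_p^\times)^2$ for $p\mid2DN$ and $d$ squarefree elsewhere. By (1), $\e_d^f$ is a nonzero multiple of $\bigotimes\e_{t_p,p}$.
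\end{proof}

\section{The local factors}

In this section and the next two we fix $p$ and drop it from the notation. Put
\[
F=\Q_p,\quad n=\ord N,\quad c=\ord(4p),\quad\eps=\eps(\sigma),\quad L_d=L\cap X_d.
\]
The elements of $1+p^c\Z_p$ are squares. The dual of a lattice for $(\,,)$ is denoted by $^\#$, and $d^\times a=da/|a|$.

Write the quasi-characters of $F^\times$ as $\chi=\chi_0X^{\ord}$ with $\chi_0(p)=1$, and fix $r\in(p^{-1/2},1)$. The symbol $\int d\chi$ means $(1-p^{-1})^{-1}\sum_{\chi_0}$ of the mean over $|X|=r$. This is the measure dual to $d^\times a$.

Fix $x\in X_d$. Let $\gamma_E(\chi)=\gamma(0,\chi\circ\norm,\psi\circ\Tr)$ be Tate's factor for $E$. It is a constant multiple of $\gamma(0,\chi)\gamma(0,\chi\eta)$. Let $\rho(s)=O(1+|\ord s|)$ have bounded support and be invariant under an open group of units. We set
\[
\Gamma(\chi)=\frac{\gamma(\frac12,\sigma\otimes\chi)}{\gamma_E(\chi)},\qquad
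\tilde\rho(\chi)=\int_F\rho(s)\chi^{-1}(s)\,ds,\qquad
\cS(\rho)=\eps\int\Gamma(\chi)\tilde\rho(\chi)\,d\chi .
\]
For $y\in X_d$ put $s=s(x,y)=\norm(x-y)/4d$. Then $y=(1-2s)x+w$, with $w\in x^\perp$ and $\norm w=4ds(1-s)$. If $y=gxg^{-1}$ and $g=z+w'$ with $z\in E$, $w'\in x^\perp$, then $s=\norm w'/\norm g$.

We shall use the Godement--Jacquet functional equation \cite[\S\S13--15]{JL}. For a Schwartz function $\Phi$ on $B$, a matrix coefficient $\varphi$ of $\sigma$ and $|X|=r$, it says that
\begin{equation}\label{eq:GJ}
\int\widehat\Phi(g)\varphi(g^{-1})\chi^{-1}(\norm g)\frac{dg}{|\norm g|}
=\eps(B)\gamma(\tfrac12,\sigma\otimes\chi)\int\Phi(g)\varphi(g)\chi(\norm g)\frac{dg}{|\norm g|}.
\end{equation}
Both integrals converge absolutely.

The first part of the next lemma is in \cite{Pr}. The second is a spectral form of the comparison between toric and Whittaker periods (see \cite{Sak}). We prove both, because we need the constants.

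\begin{lemma}\label{lem:mellin}
We have $\ell_{-x}=\eps\,\eps(B)\ell_x$. If $\phi\in C_c^\infty(X_d)$ vanishes where $s=1$, and $\rho(s)\,ds$ is the image of $\phi\mu_d$ under $s$, then $\ell_x(\e(\phi))=\cS(\rho)$.
\end{lemma}

\begin{proof}
Suppose that $E$ is a field and $\ell_x\neq0$. Let $\bv$ be a unit $T_x$-fixed vector. The coefficient $\vol(T_x)\ip{\sigma(g)\bv,\bv}$ is a function $S(s)$ of $s=s(x,gxg^{-1})$, and $\ell_x(\e(\phi))=\int S\rho\,ds$. Extend $S$ by zero outside $\{s:s(1-s)\in\norm(x^\perp)\}$. The nonzero elements of $x^\perp$ act on $\bv$ by a sign $\iota$, so $\ell_{-x}=\iota\ell_x$ and $S(1-s)=\iota S(s)$.

In \eqref{eq:GJ} let $\Phi$ be the normalized characteristic function of $1+p^k\Lambda$, where $\Lambda$ is the sum of a ball in $E$ and a ball in $x^\perp$. Then $\widehat\Phi(g)=\psi(\Tr g)1_{p^{-k}\Lambda^\#}(g)$. Substitute $g=z(1+w)$, with $z\in E$ and $w\in x^\perp$. The inner integral is that of $\psi(\Tr z)\chi^{-1}(\norm z)\,dz$ over a ball. It is uniformly bounded, and equals $\gamma_E(\chi)$ once the ball is large. The image of $dw$ under $\norm$ has density $\vol(T_x)$ on $\norm(x^\perp)$, and $1-s=(1+\norm w)^{-1}$. Letting $k\to\infty$, dominated convergence gives
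\[
\int S(1-a)\chi(a)\,d^\times a=\eps(B)\Gamma(\chi).
\]
Take $\chi=|\cdot|^z$ with $z\to0^+$. The left side tends to $\iota\cdot\infty$ and the right side to $\eps\,\eps(B)\cdot\infty$. So $\iota=\eps\,\eps(B)$, and $S$ has Mellin transform $\eps\Gamma$. Parseval's formula concludes this case.

If $E$ is a field and $\ell_x=0$, then \eqref{eq:TS} holds for the other quaternion algebra over $F$. So $\cS$ is integration against the function $S$ of that algebra. Its support meets $s(X_d)$ only in $\{0,1\}$, hence $\cS(\rho)=0$.

If $E$ is split, take $x$ diagonal and use the Kirillov model, where $\ell_x(\bv)=\int\bv(a)\,d^\times a$. Write $\mathcal M\bv(\chi)=\int\bv\chi\,d^\times a$ and $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The local functional equation is
\[
\mathcal M(\sigma(J)\bv)(\chi^{-1})=\chi(-1)\gamma(\tfrac12,\sigma\otimes\chi)\,\mathcal M\bv(\chi).
\]
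For $\chi=1$ it gives $\ell_{-x}=\eps\ell_x$. The set $s\ne1$ is parametrized by $g=\left(\begin{smallmatrix}1&0\\u_2&1\end{smallmatrix}\right)\left(\begin{smallmatrix}1&u_1\\0&1\end{smallmatrix}\right)$, with $s=-u_1u_2$. By linearity let $\phi\mu_d=\phi_1(u_1)\phi_2(u_2)\,du_1du_2$. The vector $\e(\phi)$ is the limit of
\[
\int\phi_2(u)\,\sigma\bigl(J\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)J\bigr)\bv_k\,du,\qquad\bv_k=\hat\phi_1\cdot1_{|a|\ge p^{-k}},
\]
inside a fixed finite dimensional space. Therefore
\[
\ell_x(\e(\phi))=\eps\lim_k\int\hat\phi_2\cdot\sigma(J)\bv_k\,d^\times a
=\eps\int\chi(-1)\gamma(\tfrac12,\sigma\otimes\chi)\,\mathcal M\hat\phi_1(\chi)\,\mathcal M\hat\phi_2(\chi)\,d\chi .
\]
By Tate's functional equation, $\mathcal M\hat\phi_i(\chi)=\chi(-1)\gamma(0,\chi)^{-1}\int\phi_i\chi^{-1}du$. So this is $\cS(\rho)$.
\end{proof}

The following observation is what allows $L$ to be arbitrary.

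\begin{lemma}\label{lem:class}
Let $x\in L_t$ and $0<|t'|\le|t|$. Let $h(b)\,db$ be the image of $1_L\mu_{t'}$ under $y\mapsto b=(x,y)$. Then $h(b)$ depends only on the class of $b^2-4tt'$ in $F^\times/(\Z_p^\times)^2$.
\end{lemma}

\begin{proof}
Let $A(\beta,\nu)$ be the density at $\nu$ of $\norm$ on $\{w\in x^\perp:\beta x+w\in L\}$. Up to a constant, $h(b)=A\bigl(b/2t,(4tt'-b^2)/4t\bigr)$. The function $A$ is $\Z_p$-periodic in $\beta$, and $A(\lambda\beta,\lambda^2\nu)=A(\beta,\nu)$ for units $\lambda$. If $b'^2-4tt'=\lambda^2(b^2-4tt')$, then
\[
(b'-\lambda b)(b'+\lambda b)=4tt'(1-\lambda^2)\in4t^2\Z_p .
\]
So $b'\equiv\pm\lambda b\pmod{2t}$, and $h(b')=h(b)$.
\end{proof}

Let $\omega(s)$ be $2$ on $p\Z_p$, $0$ on $1+p\Z_p$, and $1$ elsewhere. For $x\in L_d$, let $\rho_x(s)\,ds$ be the image of $1_L\mu_d$ under $s(x,\cdot)$.

\begin{thm}\label{thm:general}
If $\eps\neq\eps(B)$, then $W_p=0$. If $\eps=\eps(B)$, then $\beta_p(d)$ is given by \eqref{eq:beta} with
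\[
\|\e_{d,p}\|^2=\eps\int\frac{\gamma(\frac12,\sigma\otimes\chi)}{\gamma_E(\chi)}Z(\chi)\,d\chi,
\qquad Z(\chi)=\iint_{L_d\times L_d}\frac{\omega(s)}{\chi(s)}\,d\mu_d\,d\mu_d .
\]
The Igusa zeta function $Z(\chi)$ does not depend on $f$, and it vanishes unless $\chi$ is trivial on $1+4p\Z_p$.
\end{thm}

\begin{proof}
The first claim follows from $L=-L$ and Lemma~\ref{lem:mellin}. If $\eps=\eps(B)$, then $\ell_{-y}=\ell_y$. Also $s(x,-y)=1-s$ and $\omega(s)+\omega(1-s)=2$. Hence
\begin{equation}\label{eq:ell}
\ell_x(\e_{d,p})=\cS(\omega\rho_x)\qquad(x\in L_d),
\end{equation}
and we integrate this over $x$. By Lemma~\ref{lem:class}, $\rho_x(s)$ depends only on $s(1-s)$ modulo squares of units. Outside $1+p\Z_p$ we have $|s|\le|1-s|$, so $\omega\rho_x$ is invariant under $1+p^c\Z_p$.
\end{proof}

\begin{lemma}\label{lem:dual}
Let $x\in L_d$ and $M=L\cap x^\perp$. Let $A(\nu)$ be the density of $\norm$ on $M$ for the self-dual measure of $x^\perp$.
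\begin{enumerate}
\item For $s\in\Z_p$ we have $\rho_x(s)=CA(4ds(1-s))$, with $C=|d|^{1/2}/|2D|$.
\item Let $Y(\chi)$ be the mean of $\chi(\xi)/|\xi|$ over $w\in M^\#$, where $\xi=4d\norm w$. It vanishes unless $\chi_0^2=1$, and
\[
\cS\bigl(A(4d\,\cdot)\bigr)=\eps\int\gamma(\tfrac12,\sigma\otimes\chi)Y(\chi)\,d\chi .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\in\Z_p$, the vector $(1-2s)x+w$ lies in $L$ exactly when $w\in M$. The self-dual measure of $V$ is $|2||2d|^{1/2}ds\,dw$, and it gives $L$ volume $|32D^2|^{1/2}$. This proves (1). Tate's functional equation on the free rank one $E$-module $x^\perp$ gives
\[
\int_M\chi^{-1}(\norm w)\,dw=\gamma_E(\chi)\vol(M)\int_{M^\#}\chi(\norm w)\frac{dw}{|\norm w|}.
\]
So $\rho=A(4d\,\cdot)$ has $\tilde\rho=\gamma_EY$, which proves (2).
\end{proof}

\section{Highly ramified primes}

Assume $n\ge3c$, that is, $n\ge3$ for odd $p$ and $n\geq9$ for $p=2$. Define
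\[
k(\xi)=\sum_{\chi_0^2=1}\eps(\sigma)\eps(\sigma\otimes\chi_0)\chi_0(\xi)\quad\text{if }\ord\xi=-n,
\]
and $k(\xi)=0$ otherwise. Let $\alpha^*(d)$ be the mean of $k(d\norm y)$ over $y\in R^*\cap V$. For odd $p$, the function $k$ is twice the characteristic function of one coset $\delta(\Z_p^\times)^2$. So $\alpha^*(d)$ is $(1-p^{-1})|\delta/d|$ times the local density of $R^*\cap V$ at $\delta/d$.

\begin{thm}\label{thm:wild}
Let $n\ge3c$ and $\eps=\eps(B)$. For every order and every $d$,
\[
\beta_p(d)=\frac{2\,|2|_p}{\nu_p}\,\alpha(d)\,\alpha^*(d).
\]
Moreover, $\dim W_p$ is the number of distinct pairs
\[
\Bigl(t\,(F^\times)^2,\ \frac{\alpha(t)}{|t|^{1/2}\alpha^*(t)}\Bigr),\qquad t\in F^\times,\quad\alpha(t)\alpha^*(t)\ne0 .
\]
\end{thm}

Since $n>2c$, all slopes of the Langlands parameter of $\sigma$ equal $n/2-1>c-1$. Thus for $\chi$ trivial on $1+p^c\Z_p$,
\begin{equation}\label{eq:mono}
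\gamma(\tfrac12,\sigma\otimes\chi)=\eps(\sigma\otimes\chi_0)X^n .
\end{equation}

\begin{lemma}\label{lem:orth}
If $tt'$ is not a square, then $\ip{\e_{t,p},\e_{t',p}}=0$.
\end{lemma}

\begin{proof}
Let $|t'|\le|t|$ and $x\in L_t$. We show that $\ell_x(\e_{t',p})=0$. The map $b=(x,\cdot)$ on $X_{t'}$ is a submersion whose fibres are $T_x$-orbits. So the invariant distribution $\phi\mapsto\ell_x(\e(\phi))$ depends only on the image of $\phi\mu_{t'}$ under $b$.

Take $y\in X_{t'}$, and put $b_0=(x,y)$ and $\Delta=b_0^2-4tt'$. Since $tt'$ is not a square, $|2b_0|\le|\Delta|^{1/2}$. Let $I=\{u:|u|<|4||\Delta|^{1/2}\}$. For $b\in b_0+I$ we have $b^2-4tt'\in\Delta(1+p^c\Z_p)$. So the function $h$ of Lemma~\ref{lem:class} is constant on $b_0+I$, and its support is a finite disjoint union of such discs. It is therefore enough to find $\phi$ with $\e(\phi)=0$ whose image is a nonzero uniform measure on $b_0+I$.

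Put $j=x-(b_0/2t')y$, so that $1,y,j,yj$ is an orthogonal basis of $B$ and $\norm(yj)=-\Delta/4$. Let $\|g\|$ be the maximum of $|\norm|^{1/2}$ on the four components of $g$. This norm is submultiplicative, so $U=\{g:\|g-1\|<|2|\}$ is a compact open group. The Fourier transform of $1_U$ is supported where $\ord\norm\ge-2c$. If $\sigma$ had a $U$-fixed vector, then \eqref{eq:GJ} with $\Phi=1_U$ and $\chi=X^{\ord}$ would give $n\le2c$. Hence $\e(\phi)=0$ for the characteristic function $\phi$ of the $U$-orbit of $y$.

This orbit is parametrized by $(1+w)y(1+w)^{-1}$, where $w=\lambda j+(u/\Delta)yj$, $\|\lambda j\|<|2|$ and $u\in I$. The invariant measure is a multiple of $d\lambda\,du$, and a direct computation gives
\[
b_0-b=u+(2b_0-u)\frac{\norm w}{1+\norm w},\qquad\norm w=\lambda^2\norm j-\frac{u^2}{4\Delta}.
\]
For fixed $\lambda$, the second summand lies in $I$ and is a strict contraction in $u$. So $u\mapsto b_0-b$ is an isometry of $I$ onto itself, and the image of $\phi\mu_{t'}$ is uniform on $b_0+I$.
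\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wild}]
For $\chi$ trivial on $1+p^c\Z_p$, both $\chi$ and $\chi\eta$ have conductor exponent at most $c$. By \eqref{eq:mono}, $\Gamma(\chi)\in X^{n-2c}\mathbb C[[X]]$. As $n-2c\ge c$, the value of $\cS$ on a function invariant under $1+p^c\Z_p$ depends only on its restriction to $p^c\Z_p$. On $p^c\Z_p$ the unit $1-s$ is a square, so $\omega\rho_x(s)=2CA(4ds)$ there. By \eqref{eq:ell}, Lemma~\ref{lem:dual} and \eqref{eq:mono}, $\ell_x(\e_{d,p})$ is $2Cp^{-n}(1-p^{-1})^{-1}$ times the mean of $k(4d\norm w)$ on $M^\#$.

Now $M^\#$ is the orthogonal projection of $L^\#=\frac12(R^*\cap V)$ to $x^\perp$. If $w$ is the projection of $y\in L^\#$, then
\[
4d\norm w=4d\norm y-(x,y)^2,\qquad (x,y)\in\Z_p .
\]
Since $k$ is $\Z_p$-periodic, we obtain for \emph{every} $x\in L_d$
\begin{equation}\label{eq:b}
\ell_x(\e_{d,p})=b(d):=\frac{2p^{-n}}{|2D|(1-p^{-1})}\,|d|^{1/2}\alpha^*(d).
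\end{equation}
So $\|\e_{d,p}\|^2=\alpha(d)b(d)$. The Euler factors in \eqref{eq:beta} are $1$, and the formula for $\beta_p$ follows.

By Lemma~\ref{lem:orth} we may treat each square class separately. Within one class we can take $\ell_{\lambda x}=\ell_x$ for all $\lambda\in F^\times$, because $\ell_{-x}=\ell_x$. Let $t'=\lambda^2t$ with $\lambda\in\Z_p$. For $x\in L_t$ we have $\lambda x\in L_{t'}$, so \eqref{eq:b} gives $\ip{\e_{t',p},\e_{t,p}}=\alpha(t)b(t')$.

Let $t_1,t_2,\dots$ represent the finitely many cosets of $(\Z_p^\times)^2$ in the class on which $\alpha\alpha^*\ne0$, in order of increasing valuation. Put $\bu_i=\e_{t_i,p}/b(t_i)$ and $r_i=\alpha(t_i)/b(t_i)$. Then $\ip{\bu_i,\bu_j}=r_{\min(i,j)}$. Hence $\bu_1,\bu_2-\bu_1,\dots$ are orthogonal, with squared norms $r_1,r_2-r_1,\dots$. The dimension of their span is the number of distinct $r_i$.
\end{proof}

\section{The remaining odd primes}

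Assume $\eps=\eps(B)$. For any lattice $\Lambda\subset V$, put $\Lambda_t=\Lambda\cap X_t$ and $\e_t(\Lambda)=\e(1_{\Lambda_t})$. Let $W(\Lambda)$ be the span of these vectors, and $K(\Lambda)$ the stabilizer of $\Lambda$ in $G$. Then $W(\Lambda)\subset\sigma^{K(\Lambda)}$, and scaling $\Lambda$ does not change $W(\Lambda)$. The first two lemmas hold for all $p$ and $n$.

\begin{lemma}\label{lem:weil}
$W(\Lambda)=W(\Lambda^\#)$.
\end{lemma}

\begin{proof}
By the Weil representation, the space of coinvariants $(C_c^\infty(V)\otimes\sigma)_G$ is a smooth genuine representation of the metaplectic cover of $\mathrm{SL}_2(F)$. For $t\ne0$, its $\psi(t\,\cdot)$-coinvariants under the upper unipotent group are $(C_c^\infty(X_t)\otimes\sigma)_G$. The dual of this space is spanned by $\phi\otimes\bv\mapsto\int\phi(x)\ell_x(\bv)\,d\mu_t$.

If $\bv\perp W(\Lambda)$, the class of $1_\Lambda\otimes\bv$ vanishes in all these quotients, so the upper unipotent group fixes it. Its stabilizer is also open, hence maps onto $\mathrm{SL}_2(F)$. The cover does not split, so the class is zero. Applying the Weyl element, the class of $1_{\Lambda^\#}\otimes\bv$ is zero, and $\bv\perp W(\Lambda^\#)$. The converse follows by symmetry.
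\end{proof}

\begin{lemma}\label{lem:eichler}
If $R$ is an Eichler order of level $p^m$ in $M_2(F)$, then $W(L)=\sigma^{K(L)}$, of dimension $\max(0,\lfloor(m-n)/2\rfloor+1)$.
\end{lemma}

\begin{proof}
For $0\le2j\le m$ put $R^{(j)}=\left(\begin{smallmatrix}\Z_p&p^{-j}\Z_p\\p^{m-j}\Z_p&\Z_p\end{smallmatrix}\right)$, with $R=R^{(0)}$. Let $\bv_i$ be the translate of the newvector by $\mathrm{diag}(p^{-i},1)$. By \cite{Ca}, the vectors fixed by the units of $R^{(j)}$ have basis $\bv_j,\dots,\bv_{m-n-j}$. As $\eps=1$, the Atkin--Lehner element reverses this basis. This gives the dimension of $\sigma^{K(L)}$.

Let $x=\mathrm{diag}(1,-1)$. The vectors of norm $-p^{2j}$ in $L$ are the $p^j(2e-1)$, with $e$ a rank one idempotent of $R^{(j)}$. They form one orbit of the normalizer of $R^{(j)}$. So $W(L)$ contains the vector $\bu_j$ that represents $\ell_x$ on the span of $\bv_j,\dots,\bv_{m-n-j}$. For $2j\le m-n$ it is nonzero, since $\ell_x(\bv_i)$ is a nonzero multiple of $L(\frac12,\sigma)$.

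Suppose $\bu_j$ lay in the span of $\bv_{j+1},\dots,\bv_{m-n-j-1}$. Then it would represent $\ell_x$ both on the span of $\bv_j,\dots,\bv_{m-n-j-1}$ and on the translate of that span. So it would be fixed by $\mathrm{diag}(p,1)$, which is impossible in $L^2(F^\times)$. Hence the $\bu_j$ with $2j\le m-n$ are independent.
\end{proof}

From now on $p$ is odd and $n\le2$.

\begin{lemma}\label{lem:cap}
Let $\Lambda=\Z_px\perp M$, with $\norm x=d$ and $\norm(M)\subset pd\,\Z_p$. Then $\bu=\e_d(\Lambda)/\mu_d(\Lambda_d)$ represents $\ell_x$ on $\sigma^{K(\Lambda)}$. If $E$ is a field, it represents $\ell_x$ on all of $\sigma$. If $M=\Z_px_2\perp\Z_px_3$ with $|\norm x_3|\le|\norm x_2|$, then $\|\bu\|$ is unchanged when $x_3$ is replaced by $px_3$.
\end{lemma}

\begin{proof}
By Witt's theorem $\Lambda_d$ is one $K(\Lambda)$-orbit, which gives the first claim. On $\Lambda_d$ we have $s\equiv0,1\pmod p$. As in \eqref{eq:ell} and Lemma~\ref{lem:dual}, it follows that $\|\bu\|^2=\ell_x(\bu)=\cS(\rho)$, where $\rho$ is the probability density of $\norm w/4d$ on $M$.

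Only characters with $\chi_0^2=1$ occur. For these, as $X\to\infty$, we have $\gamma(\frac12,\sigma\otimes\chi)=O(X^2)$, $\gamma_E(\chi)^{-1}=O(X^{-2})$ and $\tilde\rho=O(X^{-1})$. Moving the contour to infinity we cross poles only at $\chi=1$ and $\chi=\eta$. They are simple if $\eta\ne1$, and merge into a double pole if $\eta=1$. So $\|\bu\|^2=c_1+c_2\vartheta$, with $c_1,c_2$ independent of $M$. Here $\vartheta$ is the mean on $M$ of $\eta(\norm w)$ if $E$ is a field, and of $\ord\norm w$ if $E$ is split.

In the first case $\eta(\norm w)$ is constant on $x^\perp\setminus\{0\}$, so $\|\bu\|$ is independent of $M$. Letting $M$ shrink, we see that it equals $\|\ell_x\|$. In the second case $\norm$ is $\norm x_2\cdot(y-p^kz)(y+p^kz)$ on $M$ for some $k\geq0$, and $\vartheta$ is independent of $k$.
\end{proof}

Choose an orthogonal basis $x_1,x_2,x_3$ of $L$ with $\ord(\norm x_2/\norm x_1)=a$, $\ord(\norm x_3/\norm x_1)=b$ and $0\le a\le b$. We call $(a,b)$ the \emph{type} of $L$. Put
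\[
L'=\ip{x_1,\,x_2,\,p^{-\lfloor(b-a)/2\rfloor}x_3},\qquad L''=\ip{p^{\lfloor a/2\rfloor}x_1,\,x_2,\,x_3}.
\]
If $F[x]$ is split, let $\delta(x,m)=\max(0,\lfloor(m-n)/2\rfloor+1)$. If $F[x]$ is a field, let $\delta(x,m)$ be $1$ or $0$ according as \eqref{eq:TS} holds or not.

\begin{thm}\label{thm:tame}
Let $p$ be odd, $n\le2$ and $\eps=\eps(B)$. Then
\[
W_p=\sigma^{K(L')}+\sigma^{K(L'')}.
\]
The first summand has dimension $\delta(x_1,a)$ if $a>0$. The second has dimension $\delta(x_3,b-a)$ if $b>a$. If $a\le1$ or $b-a\le1$, then $W_p=\sigma^{K(L)}$.
\end{thm}

\begin{proof}
We allow $L$ to be any lattice. The lattices $L'$ and $L''$ have the form $L+p^iL^\#$ and $L\cap p^jL^\#$, so $K(L)$ stabilizes both.

Suppose first that $b-a\le1$ and $a>0$. If $F[x_1]$ is split, then $b=a$. So $L$ is a multiple of the lattice of an Eichler order of level $p^a$, and Lemma~\ref{lem:eichler} applies. That lemma also covers type $(0,0)$. If $F[x_1]$ is a field, then $\ip{x_2,x_3}$ is a ball in $x_1^\perp$, so $T_{x_1}\subset K(L)$. Lemma~\ref{lem:cap} then gives $W(L)=\sigma^{K(L)}=\sigma^{T_{x_1}}$. Duality changes the type to $(b-a,b)$ and reverses the basis. By Lemma~\ref{lem:weil}, we have proved the dimension formulas and the last assertion.

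In general, let $L'''=(L'')'$ and $e=\ord\norm x_1+2\lfloor a/2\rfloor$. If $\ord t\ge e$, then $L_t=L''_t$ and $L'_t=L'''_t$. If $\ord t<e$, then $L''_t$ and $L'''_t$ are empty, and so are $L_t$ and $L'_t$ unless $t=\norm(\lambda x_1)$ with $\lambda\in\Z_p$. In that case, replacing $x_1$ by $\lambda x_1$ changes neither $L_t$ nor $L'_t$. By Lemma~\ref{lem:cap}, positive multiples of $\e_t(L)$ and $\e_t(L')$ represent $\ell_{\lambda x_1}$ on nested subspaces and have equal norms. So these multiples coincide.

Let $W_0$ be the span of the $\e_t(L)$ with $\ord t<e$. We have shown that
\[
W(L)=W_0+W(L''),\qquad W(L')=W_0+W(L''').
\]
Also $W(L''')\subset\sigma^{K(L'')}=W(L'')$. Hence $W(L)=W(L')+W(L'')$.
\end{proof}

\section{Gross formula for odd level}

Let $D$ be odd and let $R$ be primitive, that is, not of the form $\Z+bR'$ with $b>1$. Let $4N$ be the level of the form $\norm/\Omega$ on $L$, and let $f$ have level $N$. For $p\mid N$ and $n=\ord_pN$, this form is equivalent over $\Z_p$ to
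\[
u_1y_1^2+u_2p^ay_2^2+u_3p^ny_3^2,\qquad u_i\in\Z_p^\times,\quad0\le a\le n .
\]
Since $R_p=\Z_p\oplus L_p$ is a primitive order, $x_1x_2$ is a unit times $x_3$. So $\ord_p\Omega=n-a$ and $\ord_pD=2n-a$.

Let $\kappa$ be the Legendre symbol, extended to $\Q_p^\times$ by $\kappa(p)=1$. Put $\tau_p=\eps(\sigma_p)\eps(\sigma_p\otimes\kappa)$ if $n\ge3$. If $(a,n)=(1,2)$, use the same formula with $\kappa$ replaced by the character of $\Q_p(\sqrt{-\Omega u_1})$. If $(a,n)=(0,2)$, put
\[
\tau_p=\frac{\kappa(-1)\,p}{2(p-1)}\sum_{\chi_0\bmod p}C(\chi_0)\sum_{s\in\mathbb F_p\setminus\{0,1\}}\kappa(s(1-s))\bar\chi_0(s).
\]
Here $C(1)=p^{-2}$. For $\chi_0\ne1$, $C(\chi_0)$ is the coefficient of $X^2$ in the expansion of $\gamma(\frac12,\sigma_p\otimes\chi)$ on $|X|=r$, divided by the square of the Gauss sum $g(\bar\chi_0)$. For $m$ prime to $N$ and $d=\Omega m$, set
\[
\theta_p=\begin{cases}1+\kappa(u_1m)&\text{if }a>0,\\1-\kappa(-u_1u_2)/p&\text{if }a=0,\end{cases}
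\qquad
\theta_p^*=\begin{cases}1&\text{if }a=n\text{ or }n=1,\\ \dfrac{1+\tau_p\kappa(u_3m)}{L_p(f,-d,1)}&\text{otherwise.}\end{cases}
\]

\begin{thm}\label{thm:new}
The space $\Theta(\M(R)^f)$ has dimension at most $1$. It is nonzero if and only if
\begin{enumerate}
\item $L(f,1)\ne0$,
\item $\eps(\sigma_p)=\eps(B_p)$ for all $p\mid N$, and
\item $\tau_p=\kappa(u_1u_3)$ for all $p\mid N$ with $0<a<n$.
\end{enumerate}
In that case, let $\e_f\ne0$ in $\M(R)^f$ be orthogonal to $\ker\Theta$, and write $\Theta(\e_f)=\sum c(m)q^m$. If $m$ is prime to $N$ and $-d=-\Omega m$ is fundamental at every $p\nmid N$, then
\[
\frac{|c(m)|^2}{\ip{\e_f,\e_f}}=\frac{\Omega\sqrt d}4\,\frac{L(f,1)L(f,-d,1)}{\ip{f,f}}\prod_{p\mid N}2\,\theta_p\theta_p^* .
\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop:global} and Theorem~\ref{thm:general} we may assume (1) and (2). Fix $p\mid N$. We must find $\dim W_p$ and show that $\beta_p(d)=2p^{n-a}\theta_p\theta_p^*$. Counting modulo $p$ gives $\alpha_p(d)=p^{n-a}\theta_p$. So the formula to prove is $\beta_p=2\alpha_p\theta_p^*$, and we may assume that there is $x\in L_d$. We have $\nu_p=1-p^{-1}$ if $a<n$. If $a=n$, then $\nu_p=(1-p^{-1})(1-e/p)$, where $e=\kappa(-u_2u_3)$.

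\emph{Case $n\ge3$.} The product $\alpha(t)\alpha^*(t)$ vanishes unless $\ord t=\ord\Omega$, and counting modulo $p$ gives $\alpha^*(d)=\nu_p\theta_p^*$. Theorem~\ref{thm:wild} gives both claims.

For $n\le2$ the dimension comes from Theorem~\ref{thm:tame}. If $a\in\{0,n\}$, the relevant algebra $F[x_i]$ is split or unramified. In the latter case both sides of \eqref{eq:TS} equal $(-1)^n$. So $\dim W_p=1$. If $(a,n)=(1,2)$, then $\eps(B_p)=\eta(-\norm x_3)$ for the character $\eta$ of $F[x_1]$, and \eqref{eq:TS} becomes (3). It remains to find $\beta_p$.

\emph{Cases $(a,n)=(1,2),(0,1)$.} Here $E$ is ramified, $T_x\subset K(L)$, and $L_d$ is one $K(L)$-orbit. By the dimensions just found, $\sigma_p^{T_x}=\sigma_p^{K(L)}$. When this space is nonzero, $\|\e_{d,p}\|^2=\alpha_p^2\vol(T_x)=2p^{-1/2}\alpha_p^2$. Substitute this in \eqref{eq:beta}. For $n=1$, use that $\eps(\sigma_p)=\kappa(-u_1u_2)$ and $L_p(f,1)=(1+\eps(\sigma_p)/p)^{-1}$.

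\emph{Case $a=n\le2$.} Here $\omega\rho_x=2CA(4d\,\cdot)$. In Lemma~\ref{lem:dual} only $\chi_0=1$ occurs, and
\[
Y=\frac{\nu_p\,(pX)^{-n}}{(1-X)(1-eX)}.
\]
Moreover $\eps\gamma(\frac12,\sigma_p\otimes\chi)$ equals $X^2$ if $n=2$, and $X(1+\eps X/p)/(1+\eps/(pX))$ if $n=1$. Taking residues,
\[
\cS(A(4d\,\cdot))=p^{-n}(1-e/p)\,L_p(f,1)L_p(f,-d,1)/A_p ,
\]
and $\beta_p=2\alpha_p$.

\emph{Case $(a,n)=(0,2)$.} Here $\eps=1$ and $\eta$ is unramified. We have $L=\Z_px\perp M$, and the norm on $M$ is $d(m_2y^2+m_3p^2z^2)$ with units $m_2,m_3$. They satisfy $\kappa(m_3)=\kappa(u_3m)$ and $\eta(p)=\kappa(-m_2m_3)$. Let $A_0$ be the average of $A(4d\,\cdot)$ under $\Z_p^\times$. Let $h(s)=\kappa(s(1-s))$ when $s$ and $1-s$ are units, and $h(s)=0$ otherwise. Then
\[
C^{-1}\omega\rho_x=2A_0-p^{-1}\bigl(1_{\Z_p^\times}+1_{1+p\Z_p}\bigr)+p^{-1}\kappa(m_2)h .
\]
Lemma~\ref{lem:dual} gives $\cS(A_0)=p^{-2}$. For $\chi_0\neq1$ modulo $p$ we have $\gamma_E=\eta(p)g(\bar\chi_0)^2X^2$, by the Hasse--Davenport relation. For $\chi_0=1$,
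\[
\Gamma=\frac{(X-1/p)(X-\eta(p)/p)}{(1-X)(1-\eta(p)X)}.
\]
So $\Gamma$ has constant term $\eta(p)C(\chi_0)$ in all cases. This gives $p\,\kappa(m_2)\cS(h)=2\tau_p\kappa(u_3m)$.

It also shows that $\cS(1_{\Z_p^\times}+1_{1+p\Z_p})$ depends on $E$ only through the sign $\eta(p)$. So we may compute it when $E$ is a field. Then $S(1-s)=S(s)$, so it equals $\cS(1_{\Z_p})=\Gamma|_{X=1/p}=0$. Hence $\ell_x(\e_{d,p})=2Cp^{-2}\theta_p^*$ and $\beta_p=2\alpha_p\theta_p^*$.
\end{proof}

\begin{remark}
For $N=p^2$ and $a=1$ this is Conjecture 2 of \cite{PT1}, the main theorem of \cite{PT2}. The height there is taken on the order of discriminant $p^2$. Pulling back to $R$ multiplies both the height and the coefficients by $p$.
\end{remark}

\section{Example: level $27$}

Let $B$ be ramified at $3$ and $\infty$, and let $f$ be the newform of level $27$. The lattice of the maximal order has norm form $3x^2+4(y^2+yz+z^2)$. Twelve of its sublattices of index $3$ have type $(1,3)$. They fall into two genera of six each. One genus has three classes:
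\begin{align*}
Q_1&=27x^2+4(y^2+yz+z^2),\\
Q_2&=7(x^2+y^2+z^2)+2(xy+yz+zx),\\
Q_3&=3x^2+4(y^2+yz+7z^2),
\end{align*}
occurring $1$, $2$ and $3$ times. The corresponding primitive orders have $\Omega=9$, $D=3^5$ and $\mathfrak m=18$, and they are not Bass.

Since $f$ has complex multiplication by $\Q(\sqrt{-3})$, we have $\tau_3=1=\kappa(u_1u_3)$. So $f$ occurs in the image of $\Theta$. As a function on the three classes, $\e_f$ is orthogonal to $(1,1,1)$ and to the quadratic character $(1,1,-1)$. Thus $\e_f=(2,-1,0)$ and $\ip{\e_f,\e_f}=18$. If $r_i(m)$ is the number of representations of $m$ by $Q_i$, then $c(m)=3(r_1(m)-r_2(m))$. For fundamental discriminants $-m<0$ with $m\equiv1\pmod3$, Theorem~\ref{thm:new} gives
\[
L(f,1)L(f,-m,1)=\frac{\ip{f,f}}{108\sqrt m}\bigl(r_1(m)-r_2(m)\bigr)^2 .
\]
For $m=4$ this says $\ip{f,f}=6L(f,1)L(f,-4,1)$. It agrees with the known values $\ip{f,f}\approx5.4058$, $L(f,1)\approx0.58888$ and $L(f,-4,1)\approx1.52995$.

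\end{document}
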